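# Singular values of sums of free and independent variables with amalgamation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cadilhac and Ricard estimated sums of free variables with amalgamation in fully symmetric spaces, using one decomposition into column, row and diagonal parts. Their result describes the integrals $\int_0^t\mu(x)$ of the singular value function. We describe $\mu_t(x)$ itself, up to universal constants and dilations. This extends their theorem to all symmetric quasi-Banach spaces. The decomposition and the lower estimate need only independence over the subalgebra, not freeness. We deduce noncommutative Rosenthal inequalities for $0<p<1$ and the noncommutative Khintchine theorem in $L_0$.

## 1. Introduction

### Setting

Let $\mathcal M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Let $\mathcal N\subset\mathcal M_j\subset\mathcal M$ be unital von Neumann subalgebras, where $j$ runs over $\{1,\dots,n\}$ or $\{1,2,\dots\}$. Let $\mathcal E$ be the trace-preserving conditional expectation onto $\mathcal N$, and let $\mathcal M_{\ne j}$ be the von Neumann algebra generated by $\mathcal N$ and the $\mathcal M_l$ with $l\ne j$.

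Throughout, the $\mathcal M_j$ are **independent over $\mathcal N$** in the sense of [JX]:
$$\mathcal E(ab)=\mathcal E(a)\mathcal E(b)\qquad(a\in\mathcal M_j,\ b\in\mathcal M_{\neq j}).$$
This covers freeness with amalgamation and classically independent random matrices.

For $x$ in the algebra $L_0(\mathcal M)$ of measurable operators, put
$$\lambda_s(x)=\tau\big(1_{(s,\infty)}(|x|)\big),\qquad \mu_t(x)=\inf\{s\ge0:\lambda_s(x)\le t\},\qquad \operatorname{rk}x=\lambda_0(x).$$
A sequence $\gamma=(\gamma_j)$ is viewed as a direct sum, so $\lambda_s(\gamma)=\sum_j\lambda_s(\gamma_j)$. For a symmetric quasi-Banach function space $E$ on $(0,\infty)$, put $\|x\|_E=\|\mu(x)\|_E$. The operator norm is $\|\cdot\|$.

Let $S$ be the space of finite sums $\sum x_j$ with $x_j\in\mathcal M_j$. Let $S_2$ be its closure in $L_2$, and $S_0$ its closure in measure. Each $y\in S_2$ has an orthogonal expansion $y=\mathcal Ey+\sum y_j$ with $y_j\in L_2(\mathcal M_j)$ and $\mathcal Ey_j=0$. Put
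$$\sigma_c(y)=(\mathcal E\,y^*y)^{1/2},\qquad \sigma_r(y)=\sigma_c(y^*),\qquad 
\|y\|_\cap=\max\Big\{\|\sigma_c(y)\|,\ \|\sigma_r(y)\|,\ \sup_j\|y_j\|\Big\},$$
and $S_\infty=\{y\in S_2:\|y\|_\cap<\infty\}$.

### Known results

For free algebras and centered $y$, Voiculescu's inequality ([V1]; [J] with amalgamation) states that
$$\|y\|\le\|\sigma_c(y)\|+\|\sigma_r(y)\|+\sup_j\|y_j\|.\tag{1}$$
In particular, $\|y\|\le4\|y\|_\cap$ on $S_\infty$ in the free case. The $L_p$ versions are due to Junge, Parcet and Xu [JPX].

The strongest general result we know is that of Cadilhac and Ricard [CR]. For a bounded sum $x=\sum x_j$ of centered free variables, they construct a decomposition $x_j=u_j\alpha+\beta u_j+u_j\gamma_j$. Here $\alpha,\beta\in\mathcal N_+$, $\gamma_j\in(\mathcal M_j)_+$, and $(u_j)$ has column, row and diagonal norms at most $1$. For every **fully symmetric Banach** space $E$ they prove
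$$\|x\|_E\approx\|\alpha\|_E+\|\beta\|_E+\|\gamma\|_E,\qquad 
\tfrac1{16}\|x\|_{E,\Sigma}\le\|x\|_E\le12\|x\|_{E,\cap}.\tag{2}$$
Here $\|x\|_{E,\cap}=\max\{\|\sigma_c(x)\|_E,\|\sigma_r(x)\|_E,\|(x_j)\|_E\}$. The norm $\|x\|_{E,\Sigma}$ is the infimum of $\|\sigma_c(a)\|_E+\|\sigma_r(b)\|_E+\|(d_j)\|_E$ over decompositions $x=a+b+\sum d_j$ into centered terms. The proof uses $L_1$–$L_\infty$ duality and does not reach $L_{1,\infty}$ or $L_p$ with $p<1$.

In the quasi-Banach range, two special cases have been treated.

* For $\mathcal N=\mathbb C$, the free Johnson–Schechtman inequalities of [SZ] have quasi-Banach versions [JSXZ].
* For Khintchine sums $\sum\xi_j\otimes x_j$, where no diagonal term is needed, Pisier and Ricard [PR] settled $0<p<1$. Cadilhac [C1, C2] extended this to interpolation spaces of $L_p$-spaces.

For general independent variables, Rosenthal inequalities hold for $1<p<\infty$ [JX] and in suitable Banach interpolation spaces [RWX, CR].

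### New results

The letter $C$ denotes universal constants, which may change from line to line, and $A\lesssim B$ means $A\le CB$.

A **normalized factorization** of $x$ is an identity
$$x=u\alpha+\alpha v+\sum_j w_j\gamma_jw_j\tag{3}$$
in which $\alpha\in\mathcal N_+$, $u,v\in S_\infty$, $w_j,\gamma_j\in\mathcal M_j$, $\sup_j\|\gamma_j\|<\infty$, and
$$\|u\|_\cap\le1,\qquad\|v\|_\cap\le1,\qquad 0\le w_j\le1,\qquad\sum_j\mathcal E(w_j^2)\le1 .$$
The series in (3) converges absolutely in $L_1$.

**Theorem 1.** *Let $x\in S_2\cap\mathcal M$ and $\delta>0$. There is a normalized factorization of $x$ such that*
$$\mu_{Ct}(\alpha)+\mu_{Ct}(\gamma)\le C\mu_t(x)+\delta\,1_{(0,1)}(t)\qquad\text{for all }t>0.\tag{4}$$
*If the $\mathcal M_j$ are free over $\mathcal N$, then every normalized factorization satisfies*
$$\mu_{3t}(x)\le8\mu_t(\alpha)+4\mu_t(\gamma)\qquad\text{for all }t>0.\tag{5}$$

Theorem 1 rests on a result that needs no integrability. Call $z\in L_0(\mathcal M)$ **$t$-thin** if there are a projection $e\in\mathcal N$ and $d_j\in L_0(\mathcal M_j)$ with
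$$eze=\sum_jd_j,\qquad\tau(1-e)+\sum_j\operatorname{rk}d_j\le t .$$
Such a $z$ is the sum of a column part $z(1-e)$, a row part $(1-e)ze$ and a diagonal part, all of small rank. Put
$$\nu_t(x)=\inf\{\|y\|_\cap:\ y\in S_\infty,\ x-y\text{ is $t$-thin}\}.$$

**Theorem 2.** *For $x\in S_0$ and $s>0$ there is $y\in S_\infty$ such that $\|y\|_\cap\le Cs$ and $x-y$ is $C\lambda_s(x)$-thin. Hence $\nu_{Ct}(x)\le C\mu_t(x)$. In the free case, also $\mu_{2t}(x)\le4\nu_t(x)$.*

**Corollary 3.** *Every $x\in S_2\cap\mathcal M$ has one normalized factorization with the following property. Put $a=u\alpha$, $b=\alpha v$ and $d_j=w_j\gamma_jw_j$. Then for every symmetric quasi-Banach space $E$,*
$$\|\sigma_c(a)\|_E+\|\sigma_r(b)\|_E+\|(d_j)\|_E\le2\|\alpha\|_E+\|\gamma\|_E\le C_E\|x\|_E .$$
*In the free case, $\|x\|_E\le C_E(\|\alpha\|_E+\|\gamma\|_E)$, and $\|x\|_E\le C_E\|x\|_{E,\cap}$ if $\mathcal Ex=0$. The constant $C_E$ depends only on the quasi-triangle constant of $E$.*

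For fully symmetric $E$ and centered $x$, one can subtract the expectation of each term. This recovers the estimates (2) up to constants, and gives the lower bounds without freeness. Our constants are much larger than those of [CR], and we do not optimize them.

In the remaining corollaries the sums are finite, except in Corollary 6(b).

**Corollary 4 (Rosenthal inequalities for $p<1$).** *Let $\Phi:[0,\infty)\to[0,\infty)$ be continuous, concave and nondecreasing, with $\Phi(0)=0$. For $x\in S$,*
$$\tau\Phi(|x|)\le\inf\Big\{\tau\Phi(\sigma_c(a))+\tau\Phi(\sigma_r(b))+\sum_j\tau\Phi(|d_j|)\Big\}\le C\,\tau\Phi(|x|),$$
*where the infimum is over $x=a+b+\sum d_j$ with $a,b\in S$ and $d_j\in\mathcal M_j$.*

This includes $\Phi(r)=r^p$ for $0<p\le1$, and $\Phi(r)=\min(r,1)$, all with the same $C$.

**Corollary 5 (free sums are the smallest).** *Let $x=\sum x_j\in S$, and let $x^{\rm free}$ be the same sum formed in the free product of the $\mathcal M_j$ over $\mathcal N$. Then $\mu_{Ct}(x^{\rm free})\le C\mu_t(x)$ for all $t>0$.*

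**Corollary 6 (Khintchine inequalities in $L_0$).** *Let $(\xi_j)$ be independent Rademacher variables.*

*(a) For $x_1,\dots,x_n\in\mathcal N$ and $\delta>0$, one can write $x_j=a_j+b_j$ in $\mathcal N$ so that, for all $t>0$,*
$$\mu_{Ct}\Big(\big(\textstyle\sum a_j^*a_j\big)^{1/2}\Big)+\mu_{Ct}\Big(\big(\sum b_jb_j^*\big)^{1/2}\Big)\le C\mu_t\big(\sum\xi_j\otimes x_j\big)+\delta .$$

*(b) For $x_j\in L_0(\mathcal N)$, the series $\sum\xi_j\otimes x_j$ converges in measure if and only if $x_j=a_j+b_j$ in $L_0(\mathcal N)$ with $\sum a_j^*a_j$ and $\sum b_jb_j^*$ convergent in measure.*

**Remark.** Below $p=1$ the diagonal terms must be allowed to be uncentered. Take $\mathcal N=\mathbb C$, free projections $p_1,p_2$ of trace $\theta$, and put $x_1=p_1/\theta-1$, $x_2=1-p_2/\theta$. Then $\|x_1+x_2\|_p^p\le2\theta^{1-p}\to0$ as $\theta\to0$. But every decomposition into centered terms satisfies $\|a\|_2^p+\|b\|_2^p+\|d_1\|_p^p\ge\|x_1\|_p^p\ge1-\theta$.

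### Method

We replace duality by a rescaling $x\mapsto hxh$, with $h\in\mathcal N$ and $0\le h\le1$. This can only decrease singular values. We choose $h$ so that the truncated variances of the rescaled variables have a small sum, comparable to $1-h^2$. Second and fourth moment estimates then apply.

The equations defining $h$ are those of operator-valued free subordination [Bi, V2]. We solve them by the fixed point method of [HRS, BMS]. The normalization is analogous to Gurvits's operator scaling [G]. The choice of levels in Section 5 is a familiar device from $K$-divisibility [BK].

## 2. Preliminaries

We use the following standard facts [FK], also for matrices over $\mathcal M$:
$$\lambda_{s+s'}(x+y)\le\lambda_s(x)+\lambda_{s'}(y),\qquad\lambda_{s\|a\|\|b\|}(axb)\le\lambda_s(x)=\lambda_s(x^*)\le s^{-2}\|x\|_2^2 .$$
A series with summable ranks converges unconditionally in measure, and the rank of its sum is at most the sum of the ranks.

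A $t$-thin element has rank at most $2t$, and its adjoint is $t$-thin. If $z_m$ is $t_m$-thin and $\sum t_m<\infty$, then $\sum z_m$ is $(\sum t_m)$-thin: compress by the meet of the projections.

The norm $\|\cdot\|_\cap$ is invariant under adjoints and satisfies $\|ayb\|_\cap\le\|a\|\|y\|_\cap\|b\|$ for $a,b\in\mathcal N$. Also $\|y\|_2\le\|y\|_\cap\le2\|y\|$. It is lower semicontinuous for $L_2$-convergence, so $S_\infty$ is complete.

**Lemma 7.** *If $z\in S_\infty$ is $t$-thin, there are a projection $f\in\mathcal N$ and $d_j\in\mathcal M_j$ with*
$$fzf=\sum_j d_j,\qquad\|d_j\|\le2\|z\|_\cap,\qquad\tau(1-f)+\sum_j\operatorname{rk}d_j\le2t.$$

*Proof.* Write $eze=\sum d_j'$ as in the definition, and let $z_j$ be the centered components of $z$. The element
$$c_j=d_j'-ez_je=e(z-z_j)e-\sum_{l\ne j}d_l'$$
is affiliated with both $\mathcal M_j$ and $\mathcal M_{\ne j}$. These algebras intersect in $\mathcal N$, because any $a$ in both satisfies $\mathcal E(a^*a)=\mathcal E(a)^*\mathcal E(a)$. So $c_j\in L_0(\mathcal N)$.

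With $s=\|z\|_\cap$ we have $\lambda_s(c_j)\le\operatorname{rk}d_j'$. Take $f=e\wedge\bigwedge_j1_{[0,s]}(|c_j|)$ and $d_j=fd_j'f$. ∎

**Lemma 8.** *Let $0=e_0\le\dots\le e_K=1$ be projections. Suppose $B_k=e_kB_ke_k\ge0$ and $\|e_lB_ke_l\|\le4^{l-k}$ for $1\le l\le k\le K$. Then $\|\sum_kB_k\|\le4$.*

*Proof.* For any vector $\xi$, we have $\|B_k^{1/2}\xi\|\le\sum_{l\le k}2^{l-k}\|(e_l-e_{l-1})\xi\|$. Apply Young's convolution inequality. ∎

## 3. The rescaling

Fix $\varepsilon=10^{-4}$.

**Proposition 9.** *Let $x_j\in\mathcal M_j$ be self-adjoint, for $1\le j\le n$. There are an invertible $h\in\mathcal N$ with $0\le h\le1$, elements $b_j\in\mathcal N_+$, and self-adjoint $y_j\in hx_jh+\mathcal N$ with the following property. If $q_j=1_{(1,\infty)}(|y_j|)$ and $u_j=y_j(1-q_j)$, then*
$$\sum_jb_j=\varepsilon(1-h^2),\qquad\tfrac23b_j\le\mathcal E(u_j^2+q_j)\le3b_j,\qquad(\mathcal Eu_j)^2\le4\varepsilon b_j.\tag{6}$$

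*Proof.* **The fixed point.** Put $x_{-j}=-x_j$ and $J=\{\pm1,\dots,\pm n\}$. For $j\in J$ and $\omega\in\mathcal N$ with $\operatorname{Re}\omega\ge\frac12$, define
$$H_j(\omega)=\big(\mathcal E[(\omega+ix_j)^{-1}]\big)^{-1}-\omega .$$
Let $P$ be the projection of $L_2(\mathcal M)$ onto $L_2(\mathcal N)$. Let $T$ be the compression of left multiplication by $\omega+ix_j$ to the range of $P^\perp$. Then $\operatorname{Re}T\ge\frac12$, so $\|T^{-1}\|\le2$ and $\operatorname{Re}T^{-1}\ge0$. The Schur complement formula shows that $H_j(\omega)$ is well defined and acts on $L_2(\mathcal N)$ as
$$i\mathcal Ex_j+Px_jP^\perp T^{-1}P^\perp x_jP.$$
Thus $H_j$ is holomorphic, $\operatorname{Re}H_j\ge0$, and $\|H_j\|\le\|x_j\|+2\|x_j\|^2$. Also $H_{-j}(\omega^*)=H_j(\omega)^*$.

For $\omega=(\omega_j)_{j\in J}$ define
$$\Theta(\omega)_j=1+\frac1{2\varepsilon}\sum_{l\in J}H_l(\omega_l)-H_j(\omega_j).$$
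Then $\operatorname{Re}\Theta(\omega)_j\ge1$, and $\|\Theta(\omega)_j\|\le R$ for some $R$ independent of $\omega$. Let $\mathcal D\subset\mathcal N^J$ be the open convex set on which $\min\operatorname{spec}(\operatorname{Re}\omega_j)>\frac12$ and $\|\omega_j\|<R+1$ for all $j$.

The Earle–Hamilton theorem [EH] says that a holomorphic self-map of a bounded domain in a Banach space has a unique fixed point, provided its image is at positive distance from the complement. It applies to $\Theta$ on $\mathcal D$. Since $\Theta$ commutes with $(\omega_j)\mapsto(\omega_{-j}^*)$, the fixed point satisfies $\omega_{-j}=\omega_j^*$. Writing $H_j$ for $H_j(\omega_j)$, we get
$$\omega_j+H_j=B,\qquad\text{where }B=1+\varepsilon^{-1}\sum_{l=1}^n\operatorname{Re}H_l\ge1.$$

For $1\le j\le n$ put
$$h=B^{-1/2},\qquad b_j=h(\operatorname{Re}H_j)h,\qquad y_j=h(x_j-\operatorname{Im}H_j)h.$$
Then $\sum b_j=\varepsilon(1-h^2)$ and $h(\omega_j+ix_j)h=1-b_j+iy_j$. Since $\mathcal E[(\omega_j+ix_j)^{-1}]=B^{-1}$, we obtain
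$$\mathcal E\big[(1-b_j+iy_j)^{-1}\big]=1.\tag{7}$$

**The moments.** Drop the index $j$ and write $r=(1-b+iy)^{-1}=1+w$. By (7), $\mathcal Ew=0$. From $r+r^*=2r^*(1-b)r$ we get $\mathcal E(r^*(1-b)r)=1$, that is, $\mathcal E(w^*(1-b)w)=b$. Since $b^2\le\varepsilon b$ and $b^2\le\varepsilon(1-b)$,
$$\mathcal E(r^*b^2r)=b^2+\mathcal E(w^*b^2w)\le2\varepsilon b.$$

Let $\phi(t)=t^2/(1+t^2)$ and $\psi(t)=t/(1+t^2)$. Put $v=1-(1+iy)^{-1}=\phi(y)+i\psi(y)$, so that $vv^*=\phi(y)$. The identity $(1+iy)r=1+br$ gives $r=(1-v)(1+br)$. Taking expectations,
$$\mathcal Ev-b=-\mathcal E(vbr).$$
For $|\zeta|=1$ we have $\operatorname{Re}(\zeta vbr)\le\frac15vv^*+\frac54r^*b^2r$. With $A=\mathcal E\phi(y)$, it follows that
$$\pm(A-b)\le\tfrac15(A+b),\qquad\pm\mathcal E\psi(y)\le\tfrac15(A+b).$$
Hence $\frac23b\le A\le\frac32b$ and $\pm\mathcal E\psi(y)\le\frac12b$.

The scalar inequalities $\phi(t)\le\min(t^2,1)\le2\phi(t)$ give the middle part of (6). The inequality $|t1_{\{|t|\le1\}}-\psi(t)|\le\phi(t)$ gives $\pm\mathcal Eu\le2b$. Thus $\mathcal Eu=2b^{1/2}kb^{1/2}$ for a self-adjoint contraction $k$, and $(\mathcal Eu)^2\le4\varepsilon b$. ∎

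## 4. Proof of Theorem 2

First let $x=\sum_{j=1}^nx_j$ with $x_j\in\mathcal M_j$ self-adjoint. By homogeneity take $s=1/400$, and put $\lambda=\lambda_s(x)$.

Apply Proposition 9 and set
$$Y=hxh,\qquad z_j=u_j-\mathcal Eu_j,\qquad U=\sum_jz_j,\qquad d_j=y_jq_j.$$
Then $\lambda_s(Y)\le\lambda$, and $Y=c+U+\sum_{j\ge1}d_j$ for some self-adjoint $c\in\mathcal N$. Put $q_0=1_{(1/8,\infty)}(|c|)$, $d_0=cq_0$ and $c'=c-d_0$. Thus
$$Y=c'+U+\sum_{j\ge0}d_j,\qquad\|c'\|\le\tfrac18.\tag{8}$$
Let $N=\sum_{j\ge1}\tau(q_j)$ and $T=N+\tau(q_0)$. By (6), $\sum_{j\ge1}\mathcal E(u_j^2+q_j)\le3\varepsilon$.

### Step 1: the large parts satisfy $T\le4\lambda$

For $j\ge1$ we have $u_jq_j=0$, so $Uq_j=(\sum_{l\ne j}z_l-\mathcal Eu_j)q_j$. The bracket lies in $\mathcal M_{\ne j}$, and its square has expectation at most $\sum_l\mathcal E(u_l^2)$. Independence gives
$$\|Uq_j\|_2^2\le3\varepsilon\,\tau(q_j).\tag{9}$$
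This also holds for $j=0$, since $q_0\in\mathcal N$.

We work with matrices over $\mathcal M$ and the trace $\operatorname{Tr}\otimes\tau$. Let $W$ be the row $(q_0,\dots,q_n)$, and put $G=W^*W$, $Q=\operatorname{diag}(q_j)$ and $D=\operatorname{diag}(d_j)$. Then $G=QGQ$ and $\sum_{j\ge0}d_j=WDW^*$. By independence,
$$\|G-Q\|_2^2=\sum_{j\ne l}\tau\big(\mathcal E(q_j)\mathcal E(q_l)\big)\le3\varepsilon N+6\varepsilon\tau(q_0)\le6\varepsilon T.$$
So the projection $P=1_{[1/2,\infty)}(G)\le Q$ satisfies $\operatorname{rk}(Q-P)\le24\varepsilon T$. Hence $\operatorname{rk}(D-PDP)\le48\varepsilon T$.

Let $V=WG^{-1}P$, with the inverse taken on the range of $P$. Then $\|V\|^2\le2$ and $W^*V=P$. By (8),
$$PDP=V^*YV-V^*c'V-V^*UV .$$
Here $\|V^*c'V\|\le\frac14$. By (9), $\|V^*UV\|_2^2\le8\|UW\|_2^2\le24\varepsilon T$. Therefore
$$N\le\lambda_1(D)\le48\varepsilon T+\lambda_{1/4}(V^*YV)+\lambda_{1/2}(V^*UV)\le\lambda+144\varepsilon T.$$
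Next, $cq_0=Yq_0-Uq_0-\sum_{j\ge1}d_jq_0$, so
$$\tau(q_0)=\lambda_{1/8}(cq_0)\le\lambda_{1/16}(Y)+\lambda_{1/16}(Uq_0)+N\le\lambda+768\varepsilon T+N.$$
Together these give $T\le3\lambda+1056\varepsilon T$. Hence $T\le4\lambda$.

### Step 2: the projection $g=1_{[0,1/2)}(h^2)$ satisfies $\tau(g)\lesssim\lambda$

This is a Paley–Zygmund argument for $Z=(c'+U)g$. By orthogonality and (6),
$$\|Z\|_2^2\ge\sum_j\tau\big(g[\mathcal E(u_j^2)-(\mathcal Eu_j)^2]\big)\ge(\tfrac23-4\varepsilon)\,\varepsilon\,\tau\big(g(1-h^2)\big)-N\ge\tfrac\varepsilon4\tau(g)-4\lambda.\tag{10}$$

For the fourth moment, put $\sigma=\sum\mathcal E(z_j^2)\le3\varepsilon$ and expand
$$U^2g=\sum_{j<l}z_jz_lg+\sum_{j>l}z_jz_lg+\sum_j\big(z_j^2-\mathcal E(z_j^2)\big)g+\sigma g .$$
Within each of the three sums the terms are orthogonal. Indeed, in the inner product of two different terms, some index occurs in exactly one centered factor. The trace then vanishes by cyclicity and independence.

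Since $\|z_jz_lg\|_2^2=\tau(\mathcal E(z_j^2)z_lgz_l)$ for $j\ne l$, each of the first two sums has $L_2$-norm at most $\|\sigma\|\tau(g)^{1/2}$. Since $\|z_j\|\le2$, the third has $L_2$-norm at most $2\|\sigma\|^{1/2}\tau(g)^{1/2}$. Thus
$$\|Ug\|_4^2\le\|U^2g\|_2\le\tfrac14\tau(g)^{1/2},$$
and so $\|Z\|_4\le\tau(g)^{1/4}$.

By (8) and Step 1, $\lambda_s(Z)\le\lambda_s(Y)+T\le5\lambda$. Also $\operatorname{rk}Z\le\tau(g)$ and $s^2=\varepsilon/16$. Splitting the spectrum of $|Z|$ at $s$ gives
$$\|Z\|_2^2\le s^2\tau(g)+\lambda_s(Z)^{1/2}\|Z\|_4^2\le\tfrac\varepsilon{16}\tau(g)+(5\lambda\,\tau(g))^{1/2}.$$
Comparing with (10) yields $\tau(g)\lesssim\lambda$.

### Step 3: undoing the rescaling

Let $e=1-g$ and $k=h^{-1}e$, so $\|k\|^2\le2$. Put $y=k(c'+U)k$. Then $\|y\|_\cap\le4=1600s$, and by (8),
$$e(x-y)e=\sum_{j\ge0}kd_jk.$$
Regard the term $j=0$ as an element of $\mathcal M_1$. Then $x-y$ is $(\tau(g)+T)$-thin, hence $C\lambda$-thin.

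For general $x\in S$, treat the real and imaginary parts separately. Each has $\lambda_s$ at most $2\lambda_s(x)$.

### Step 4: passage to $S_0$

Let $x\in S_0$, and let $t>0$ satisfy $t\ge\lambda_s(x)$. Choose $x^{(m)}\in S$ with $x^{(0)}=0$ and $\lambda_{2^{-m}s}(x-x^{(m)})\le2^{-m}t$. Then
$$\lambda_{2^{1-m}s}\big(x^{(m+1)}-x^{(m)}\big)\le2^{1-m}t.$$
Decompose each difference by Step 3, and add. We obtain $y_t\in S_\infty$ such that $\|y_t\|_\cap\le Cs$ and $x-y_t$ is $Ct$-thin. If $\lambda_s(x)>0$, take $t=\lambda_s(x)$.

If $\lambda_s(x)=0$, then $\|x\|\le s$. As $t\to0$, the $y_t$ stay bounded in $L_2$ and tend to $x$ in measure, hence weakly in $L_2$. So $x\in S_2$ and $\|x\|_\cap\le2s$, and we take $y=x$.

Letting $s\downarrow\mu_t(x)$ gives $\nu_{Ct}(x)\le C\mu_t(x)$. In the free case, if $x-y$ is $t$-thin, then $\mu_{2t}(x)\le\|y\|\le4\|y\|_\cap$. ∎

## 5. Proof of Theorem 1

In the free case, (1) gives $\|u\|,\|v\|\le4$. Applied to $\sum(w_j^2-\mathcal E(w_j^2))$, it also gives $\|\sum w_j^2\|\le4$. So the row $(w_j)$ has norm at most $2$, and $\mu(\sum w_j\gamma_jw_j)\le4\mu(\gamma)$. This proves (5).

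We turn to (4). Until Step 6, assume $x=x^*$.

### Step 1: levels

Let $M\ge8$ be a universal constant, to be fixed in Step 2. Put $t_0=1$ and $s_1=\delta$. For $k\ge1$ put
$$t_k=\lambda_{s_k}(x),\qquad s_{k+1}=\min\{s\ge2s_k:\ \lambda_s(x)\le t_k/M\}.$$
Stop at the first $K$ with $t_K=0$. It exists because $x$ is bounded.

For every $s\ge\delta$ there is $k\ge1$ with $s_k\le2s$ and $t_k\le M\lambda_s(x)$. If $s\ge s_K$, take $k=K$. Otherwise $s_l\le s<s_{l+1}$ for some $l$. If $\lambda_s(x)>t_l/M$, take $k=l$. If not, then $s<2s_l=s_{l+1}$, and $k=l+1$ works.

Call an operator or a sequence $z$ **dominated** if $\operatorname{rk}z\le C$ and $\lambda_{Cs_k}(z)\le Ct_k$ for $1\le k\le K$. Taking $s=\max(\mu_t(x),\delta)$ above shows that a dominated $z$ satisfies
$$\mu_{Ct}(z)\le C\mu_t(x)+C\delta1_{(0,1)}(t).$$
As $\delta$ is arbitrary, it suffices to find a normalized factorization with $\alpha$ and $\gamma$ dominated.

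By Theorem 2, after taking real parts, there are self-adjoint $y_k\in S_\infty$ with $\|y_k\|_\cap\lesssim s_k$ such that $x-y_k$ is $Ct_k$-thin. In particular $y_K=x$. Put $y_0=0$.

Lemma 7 gives projections $f_{k-1}\in\mathcal N$ and $J_{jk}\in\mathcal M_j$ with
$$f_{k-1}(y_k-y_{k-1})f_{k-1}=s_k\sum_jJ_{jk},\qquad\|J_{jk}\|\lesssim1,\qquad\tau(1-f_{k-1})+\sum_j\operatorname{rk}J_{jk}\lesssim t_{k-1}.$$
For $k=1$ we take $f_0=0$ and $J_{j1}=0$.

Let $p_{jk}$ be the join of the left and right supports of $J_{jk}$, and put $P_k=\sum_j\mathcal Ep_{jk}$. Then $\tau(P_k)\lesssim t_{k-1}$. Finally, write $y_k/s_k=c_k+\sum_jy_{jk}$ with $c_k\in\mathcal N$ and $y_{jk}\in\mathcal M_j$ centered.

### Step 2: making the levels almost orthogonal

Put $e_K=1$. For $l=K-1,\dots,0$, define
$$e_l=f_l\wedge e_{l+1}\wedge1_{[0,1]}\Big(\sum_{k>l}4^{k-l}P_k+\sum_{k>l+1}4^{k-l}R_k\Big),\qquad R_k=\sum_j\mathcal E\big(y_{jk}(1-e_{k-1})y_{jk}\big).$$
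Each $R_k$ that is used has already been defined. We have $e_0=0$, $\|R_k\|\lesssim1$ and $\tau(R_k)\lesssim\tau(1-e_{k-1})$. By Markov's inequality, for $l\ge1$,
$$\tau(1-e_l)\le C_1t_l+C_1\sum_{m>l}4^{m-l}\tau(1-e_m),$$
where $C_1$ does not depend on $M\ge8$. Fix $M=\max(8,16C_1)$. Downward induction then gives $\tau(1-e_l)\le2C_1t_l$ for $l\ge1$.

Put
$$\Delta_k=e_k-e_{k-1},\qquad m_k=e_{k-1}+\tfrac12\Delta_k,\qquad u_{jk}=m_ky_{jk}\Delta_k,\qquad A_{jk}=e_{k-1}p_{jk}.$$
Telescoping $x=\sum_k(e_ky_ke_k-e_{k-1}y_{k-1}e_{k-1})$ gives
$$x=\sum_k\Big(m_ky_k\Delta_k+\Delta_ky_km_k+s_k\sum_jA_{jk}J_{jk}A_{jk}^*\Big).\tag{11}$$
Note that
$$\mathcal Eu_{jk}=0,\qquad\|u_{jk}\|\lesssim1,\qquad\sum_j\mathcal E(u_{jk}^*u_{jk})\lesssim\Delta_k.\tag{12}$$

Let $F_{jk}=u_{jk}u_{jk}^*+A_{jk}A_{jk}^*$ and $B_k=\sum_j\mathcal EF_{jk}$. Then $B_k\le m_kR_km_k+e_{k-1}P_ke_{k-1}$. Hence
$$\tau(B_k)\lesssim t_{k-1},\qquad\|e_lB_ke_l\|\lesssim4^{l-k}\quad(l\le k).$$
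For $l\le k-2$, the norm bound follows from the definition of $e_l$. For $l\ge k-1$, use $\|R_k\|\lesssim1$ and $e_{k-1}P_ke_{k-1}\le1$.

Now set
$$H_{jk}=\sum_{l\ge k}2^{l-k}e_kF_{jl}e_k,\qquad q_{jk}=1_{(1,\infty)}(H_{jk})\le e_k .$$
Then
$$F_{jk}\le H_{jk},\qquad q_{jk}\le H_{jk},\qquad e_kH_{jl}e_k\le2^{k-l}H_{jk}\quad(k\le l).\tag{13}$$
Summing geometric series shows that $\widetilde B_k=\sum_j\mathcal EH_{jk}$ satisfies the same two bounds as $B_k$. Using Lemma 8, we get
$$\sum_{j,k}\mathcal EH_{jk}\lesssim1,\qquad\sum_j\tau(q_{jk})\lesssim t_{k-1}.\tag{14}$$

### Step 3: summing over levels

Put $u_{jk}'=(1-q_{jk})u_{jk}$, so that $u_{jk}'=e_ku_{jk}'\Delta_k$. By (12) and (13),
$$u_{jk}'u_{jk}'^{\,*}\le2u_{jk}u_{jk}^*+2\|u_{jk}\|^2q_{jk}\lesssim H_{jk}.$$
For $k\le l$ it follows that
$$\|u_{jl}'^{\,*}u_{jk}'\|^2\lesssim\|u_{jk}'^{\,*}e_kH_{jl}e_ku_{jk}'\|\le2^{k-l}\|u_{jk}'^{\,*}H_{jk}u_{jk}'\|\lesssim2^{k-l},$$
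because $(1-q_{jk})H_{jk}\le1$.

Let $u_j'=\sum_ku_{jk}'$. The Schur test, applied to the block matrix of $u_j'^{\,*}u_j'$ relative to $(\Delta_k)$, gives $\|u_j'\|\lesssim1$. By orthogonality of the $\Delta_k$ and (14),
$$\sum_j\mathcal E(u_j'u_j'^{\,*})=\sum_{j,k}\mathcal E(u_{jk}'u_{jk}'^{\,*})\lesssim1.$$
Thus $U=\sum_j(u_j'-\mathcal Eu_j')$ lies in $S_2$, its components have norm $\lesssim1$, and $\|\sigma_r(U)\|\lesssim1$. By (12), also $\|\sigma_c(U\Delta_k)\|\lesssim1$ for each $k$.

Put $c_k'=m_kc_k\Delta_k-\sum_j\mathcal E(q_{jk}u_{jk})$. Then $c_k'=c_k'\Delta_k$. The Cauchy–Schwarz inequality for $\mathcal E$, with (12)–(14), gives $\|c_k'\|\lesssim1$. Since
$$s_k^{-1}m_ky_k\Delta_k=c_k'+U\Delta_k+\sum_jq_{jk}u_{jk},$$
identity (11) becomes $x=a+a^*+\sum_jd_j$, where
$$a=\sum_ks_k(c_k'+U\Delta_k),\qquad d_j=\sum_ks_k\big(A_{jk}J_{jk}A_{jk}^*+q_{jk}u_{jk}+u_{jk}^*q_{jk}\big).$$

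### Step 4: the column and row parts

Let $\alpha_0=\sum s_k\Delta_k$, which is invertible. Put $\alpha=(\alpha_0^2+\mathcal E(a^*a))^{1/2}$. Since $\|\sigma_c(ae_k)\|\lesssim\sum_{l\le k}s_l\le2s_k$, we have $\|\alpha e_k\|\lesssim s_k$. So $\alpha$ is bounded and dominated.

Let $u=a\alpha^{-1}$. Then $\mathcal E(u^*u)\le1$, and in particular $\|\mathcal Eu\|\le1$. Also $u-\mathcal Eu=U\alpha_0\alpha^{-1}$ with $\|\alpha_0\alpha^{-1}\|\le1$. Step 3 now gives $\|u\|_\cap\lesssim1$. After moving a constant from $u$ to $\alpha$, we have $a+a^*=u\alpha+\alpha u^*$ with $\|u\|_\cap\le1$.

### Step 5: the diagonal part

By (12) and (14), there is a universal $\eta>0$ such that the operators
$$G_j=\eta\sum_k(H_{jk}+u_{jk}^*u_{jk})$$
satisfy $\sum_j\mathcal EG_j\le1$. Put $w_j=(G_j(1+G_j)^{-1})^{1/2}$. Then $0\le w_j\le1$ and $\sum_j\mathcal E(w_j^2)\le1$.

Let $X$ be one of $A_{jk}$, $q_{jk}$, $u_{jk}^*$. Then $\|X\|\lesssim1$ and $\eta XX^*\le G_j$. Since $t\mapsto t/(1+t)$ is operator monotone, $XX^*\lesssim w_j^2$. Therefore $X=w_j\widetilde X$ with $\widetilde X\in\mathcal M_j$ and $\|\widetilde X\|\lesssim1$.

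Write $q_{jk}u_{jk}=q_{jk}\cdot q_{jk}\cdot u_{jk}$, and likewise for its adjoint. Factor the two outer terms of each product in $d_j$ as above. This gives $d_j=w_j\gamma_jw_j$, where
$$\gamma_j=\sum_ks_k\gamma_{jk},\qquad\|\gamma_{jk}\|\lesssim1,\qquad\sum_j\operatorname{rk}\gamma_{jk}\le\sum_j\big(\operatorname{rk}J_{jk}+2\tau(q_{jk})\big)\lesssim t_{k-1}.$$
The levels up to $k$ contribute norm $\lesssim s_k$ to $\gamma$. The levels above $k$ contribute rank $\lesssim t_k$. The total rank is $\lesssim1$. So $\gamma$ is dominated, and (4) holds for self-adjoint $x$.

### Step 6: general $x$

Write $x=x'+ix''$ with $x',x''$ self-adjoint. Then $\mu_{2t}(x')\le\mu_t(x)$ and $\mu_{2t}(x'')\le\mu_t(x)$. Factorize both, and put
$$\alpha=2(\alpha'^2+\alpha''^2)^{1/2},\qquad w_j=\big(\tfrac12(w_j'^2+w_j''^2)\big)^{1/2}.$$
Each of $\alpha',\alpha''$ has the form $\rho\alpha=\alpha\rho^*$ with $\rho\in\mathcal N$ and $\|\rho\|\le\frac12$. Each of $w_j',w_j''$ has the form $w_j\kappa=\kappa^*w_j$ with $\kappa\in\mathcal M_j$ and $\|\kappa\|\le\sqrt2$. Substituting gives a normalized factorization of $x$ with
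$$\mu_{2t}(\alpha)\le2\mu_t(\alpha')+2\mu_t(\alpha''),\qquad\mu_{2t}(\gamma)\le2\mu_t(\gamma')+2\mu_t(\gamma'').$$
This proves (4). ∎

## 6. Proofs of the corollaries

For any normalized factorization,
$$\sigma_c(u\alpha)\le\alpha,\qquad\sigma_r(\alpha v)\le\alpha,\qquad\mu\big((w_j\gamma_jw_j)_j\big)\le\mu(\gamma).\tag{15}$$

**Corollary 3.** Let $\kappa$ be the quasi-triangle constant of $E$. Dilation by $2$ has norm at most $2\kappa$ on $E$. For $x\ne0$, choose $m\ge1$ with $\mu_{2^{-m}}(x)>0$, and put $\delta=\mu_{2^{-m}}(x)/m!$. This choice does not depend on $E$, and
$$\delta\|1_{(0,1)}\|_E\le\frac{(2\kappa)^m}{m!}\|x\|_E\le e^{2\kappa}\|x\|_E.$$
All the claims except the last now follow from (4), (5) and (15).

For the last claim, let $x=\sum x_j$ with the $x_j$ free and centered, and fix $t>0$. Put
$$s=\max\{\mu_t(\sigma_c(x)),\ \mu_t(\sigma_r(x)),\ \mu_t((x_j))\},\qquad q_j=1_{(s,\infty)}(|x_j|),$$
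$$e=1_{[0,s]}(\sigma_c(x))\wedge1_{[0,s]}(\sigma_r(x))\wedge1_{[0,1]}\Big(\sum_j\mathcal Eq_j\Big).$$
Then $\sum\tau(q_j)\le t$ and $\tau(1-e)\le3t$. So $y=\sum_jex_j(1-q_j)e$ satisfies $\operatorname{rk}(x-y)\le7t$. By Cauchy–Schwarz, $\|\mathcal Ey\|=\|\sum_j\mathcal E(ex_jq_je)\|\le s$. By (1), $\|y-\mathcal Ey\|\le4s$. Hence $\mu_{7t}(x)\le5s$, which gives the claim. ∎

**Corollary 4.** By (4) and concavity,
$$\tau\Phi(\alpha)+\sum_j\tau\Phi(|\gamma_j|)\lesssim\tau\Phi(|x|)+\Phi(\delta).$$
Use (15) and let $\delta\to0$ to obtain the right inequality.

For the left inequality, the map $z\mapsto\tau\Phi(|z|)$ is subadditive (Rotfel'd's inequality). Indeed, $\Phi$ is a positive mixture of the functions $r$ and $\min(r,c)$, and
$$\tau\min(|z|,c)=\inf_y\big(\|y\|_1+c\operatorname{rk}(z-y)\big).$$
Jensen's trace inequality for the concave function $\Phi(\sqrt{\cdot}\,)$ gives $\tau\Phi(|a|)\le\tau\Phi(\sigma_c(a))$. The same holds for $b^*$. ∎

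**Corollary 5.** The $\mathcal N$-bimodule $S=\mathcal N\oplus\bigoplus_j(\mathcal M_j\ominus\mathcal N)$ and its norm $\|\cdot\|_\cap$ depend only on the inclusions $\mathcal N\subset\mathcal M_j$ and their traces. So a normalized factorization of $x$ is also one of $x^{\rm free}$. Combine (4) and (5), and let $\delta\to0$. ∎

**Corollary 6.** Take $\mathcal M=L_\infty(\Omega)\overline\otimes\mathcal N$, and let $\mathcal M_j$ be generated by $\xi_j$ and $\mathcal N$. Write $z^\pm\in\mathcal N$ for the two values of $z\in\mathcal M_j$. For $z\in S_2$ put $\hat z_j=\mathcal E(\xi_jz)$.

(a) Apply Theorem 1 to $\sum\xi_j\otimes x_j$. With $d_j=w_j\gamma_jw_j$, put
$$a_j=\hat u_j\alpha+\tfrac12(d_j^+-d_j^-),\qquad b_j=\alpha\hat v_j.$$
Then $x_j=a_j+b_j$, $\sum\hat u_j^*\hat u_j\le1$ and $\sum\hat v_j\hat v_j^*\le1$.

Let $\Gamma=\operatorname{diag}(\gamma_j^\pm)$, and let $W$ be the column $(w_j^\pm/\sqrt2)$. Then $\|W\|\le1$, $\lambda_s(\Gamma)=2\lambda_s(\gamma)$, and
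$$\sum_j\big|\tfrac12(d_j^+-d_j^-)\big|^2\le|\Gamma W|^2.$$
So (a) follows from (4).

(b) Suppose $x=\sum\xi_j\otimes x_j$ converges in measure. Apply Theorem 2 with $s$ large. Intersect the resulting projection with the kernel projections of all the $d_j^\pm$, which costs trace at most $2\sum\operatorname{rk}d_j$. This gives projections $e\in\mathcal N$ with $exe\in S_\infty$ and $\tau(1-e)$ arbitrarily small. Taking meets, we get $0=e_0\le e_1\le\cdots$ increasing to $1$, with $e_mxe_m\in S_\infty$.

Changing the sign of $\xi_j$ shows that the $j$-th Rademacher coefficient of $e_mxe_m$ is $e_mx_je_m$. Hence $\sum_j\|e_mx_je_m\|_2^2<\infty$. With $\Delta_m=e_m-e_{m-1}$, put
$$a_j=\sum_me_mx_j\Delta_m,\qquad b_j=\sum_m\Delta_mx_je_{m-1}.$$
Then $x_j=a_j+b_j$, and $\sum_j(\|a_je_m\|_2^2+\|e_mb_j\|_2^2)<\infty$ for every $m$. So $\sum a_j^*a_j$ and $\sum b_jb_j^*$ converge in measure.

Conversely, for every finite set $F$, Jensen's inequality and truncation give
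$$\tau\min\Big(\big|\textstyle\sum_{j\in F}\xi_j\otimes a_j\big|^2,1\Big)\le\tau\min\big(\sum_{j\in F}a_j^*a_j,\,1\big).$$
The same holds for the $b_j^*$. So the Rademacher series is Cauchy in measure. ∎
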